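# A quantitative two-centre Hardy–Dirac inequality in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the sharp Hardy–Dirac inequality of Cassano, Pizzichillo and Vega to every dimension $d\ge2$ and to Coulomb weights with two different centres. We obtain an explicit gain in the distance between the centres, valid throughout the spectral gap. For $d\ge 3$ this gain has the optimal order at both small and large distances. As a consequence, the concentration conjecture of Esteban, Lewin and Séré, recently proved for $d=3$ by Ammari and Qiu, holds in every dimension $d\geq2$ and in a quantitative form.

## 1. Introduction

Let $d\ge2$, and let $\alpha_1,\dots,\alpha_d,\beta$ be anticommuting Hermitian $N\times N$ matrices with square $1$. For $m>0$, $|E|<m$ and $a\in\mathbb R^d$, put
$$D_m=-i\alpha\cdot\nabla+m\beta,\qquad R_E=(D_m-E)^{-1},\qquad \kappa=\sqrt{m^2-E^2},$$
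$$r_a(x)=|x-a|,\qquad n_0=\frac{d-1}2 .$$
By the Kato–Herbst inequality [H], multiplication by $r_a^{-1/2}$ is bounded from $H^{1/2}$ to $L^2$, and hence from $L^2$ to $H^{-1/2}$. Therefore
$$T_{ab}(E)=r_a^{-1/2}R_E\,r_b^{-1/2}$$
is bounded on $L^2=L^2(\mathbb R^d;\mathbb C^N)$, with adjoint $T_{ba}(E)$. For a probability measure $\mu$ we write $V_\mu=\mu*|x|^{-1}$.

### Known results

For $d=3$, the main theorem of Cassano, Pizzichillo and Vega [CPV] is the sharp inequality
$$\int|x|\,|(D_m-E)\psi|^2\ \ge\ \frac{\kappa^2}{m^2}\int\frac{|(1+2\mathbf S\cdot\mathbf L)\psi|^2}{|x|}\ \ge\ \frac{\kappa^2}{m^2}\int\frac{|\psi|^2}{|x|},\tag{1}$$
together with its optimisers. Here $\mathbf S$ and $\mathbf L$ are the spin and orbital angular momenta. It refines the Kato–Nenciu inequality [N, Ka]. In [FP], the inequality between the outer terms is traced back to Klaus [Kl]. Related one-centre inequalities for $d=2$ are in [M].

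Esteban, Lewin and Séré [ELS] conjectured that, for $d=3$, a point mass minimises the lowest gap eigenvalue of $D_m-\nu V_\mu$. Ammari and Qiu [AQ] proved this in October 2026. Their central estimate, the strongest extension of (1) in this direction that I know, is
$$\|T_{ab}(E)\|<\frac m\kappa\qquad(d=3,\ a\ne b,\ 0\le E<m).\tag{2}$$
At the energy $E=0$ they also give an explicit bound in each axial angular momentum sector. In particular, $\|T_{ab}(0)\|^{-2}\ge1+\frac23m|a-b|$.

### New results

Define
$$\Phi(L)=\frac1{20}\min\Big\{\frac L{12},\ \Big(\frac L{12}\Big)^2\Big\},\qquad L\ge 0.$$
Fix a line through $a$ and $b$. Angular momentum about this line gives a decomposition $L^2=\bigoplus_j\mathcal H_j$, described in Section 2. For $d\ge3$ the index runs over $j\in\frac{d-2}2+\mathbb N_0$. For $d=2$ there is a single sector, $j=0$.

**Theorem 1.** *Let $d\ge2$, $m>0$, $|E|<m$ and $a,b\in\mathbb R^d$.*

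**(a)** *Every tempered distribution $\psi$ with $(D_m-E)\psi\in L^2(r_b\,dx)$ satisfies*
$$\boxed{\ \int|x-b|\,|(D_m-E)\psi|^2\,dx\ \ge\ \frac{m^2-E^2}{m^2}\Big(\frac{(d-1)^2}4+\Phi(\kappa|a-b|)\Big)\int\frac{|\psi|^2}{|x-a|}\,dx.\ }\tag{3}$$

**(b)** *More precisely, each $\mathcal H_j$ reduces $T_{ab}(E)$, and*
$$\big\|T_{ab}(E)|_{\mathcal H_j}\big\|^2\le\frac{m^2}{\kappa^2}\cdot\frac1{(j+\frac12)^2+\Phi(\kappa|a-b|)}.\tag{4}$$

**(c)** *If $a=b$, equality holds in (4) for every $j$ and $E$. If $d\ge3$ and (3) holds for all $m,E,a,b$ with a function $\widetilde\Phi\ge0$ in place of $\Phi$, then $\widetilde\Phi\le C_d\,\Phi$ for a constant $C_d$.*

The numerical constants in $\Phi$ have not been optimised.

**Theorem 2.** *Let $d\geq 2$, and let $\mu,\mu'$ be probability measures on $\mathbb R^d$.*

**(a)** *For $|E|<m$,*
$$\big\|\sqrt{V_\mu}\,R_E\sqrt{V_{\mu'}}\big\|^2\le\frac{m^2}{\kappa^2}\iint\frac{d\mu(a)\,d\mu'(b)}{n_0^2+\Phi(\kappa|a-b|)}.\tag{5}$$
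*In particular, for $\psi\in C_c^\infty$,*
$$\int\frac{|(D_m-E)\psi|^2}{V_{\mu'}}\ge\frac{n_0^2\kappa^2}{m^2}\int V_\mu|\psi|^2 .$$
*This constant is optimal if and only if $\mu=\mu'$ is a point mass.*

**(b)** *Let $\mathbf V$ be a Hermitian matrix potential with $|\mathbf V(x)|\le\nu V_\mu(x)$, where $0<\nu\le n_0$. If $\nu=n_0$, assume that $\mu$ is not a point mass. Then $H=D_m+\mathbf V$ is self-adjoint on $\{\psi\in H^{1/2}:(D_m+\mathbf V)\psi\in L^2\}$, and every $E\in\operatorname{spec}H$ satisfies*
$$|E|\ge m\sqrt{1-\frac{\nu^2}{n_0^2(1+\Delta)}},\qquad \Delta=\iint\frac{\Phi(\kappa_0|a-b|)}{n_0^2+\Phi(\kappa_0|a-b|)}\,d\mu(a)\,d\mu(b),\tag{6}$$
*where $\kappa_0=m\nu/n_0$. If $\mathbf V=-\nu V_\mu$, then $H$ also has no spectrum in $(-m,0]$.*

We have $\Delta=0$ exactly when $\mu$ is a point mass. In that case, for $\nu<n_0$, the number $m\sqrt{1-\nu^2/n_0^2}$ is an eigenvalue of $D_m-\nu V_\mu$ (see Section 7). So point masses are the only minimisers of the lowest gap eigenvalue, and (6) is a stability estimate.

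These results go beyond the main theorems of [CPV] and [AQ] in three ways.

1. They hold in all dimensions $d\ge2$. This includes $d=2$, the model of gapped graphene with Coulomb impurities, up to the critical total charge $1/2$.
2. Already for $d=3$, the strict inequality (2) and the strict concentration inequality are replaced by explicit bounds, valid at all energies.
3. The two-centre bound holds at all energies with the sharp leading constant $(j+\frac12)^2$ of each sector.

Theorem 1 contains both inequalities in (1). Indeed, for $d=3$ and $a=b=0$ the operator $T_{00}(E)$ commutes with rotations. Its norm on the space of total angular momentum $j$ can therefore be computed on highest-weight vectors, which lie in $\mathcal H_j$. On that space $|1+2\mathbf S\cdot\mathbf L|=j+\frac12$.

**Method and credit.** Several ingredients appear for $d=3$ in [AQ]: the reduction from measures to two centres, the mass-balancing matrix $S$ of Section 3, and the separation of the squared zero-energy operator in spheroidal coordinates. The proof in [AQ] then treats large and small distances by different arguments. Here both are handled by one inequality, Proposition 3, which we prove by a Schur test with weights built from a Riccati equation. The construction of $H$ follows Nenciu [N].

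## 2. Axial sectors

Choose coordinates so that $a$ and $b$ lie on the $x_1$-axis. A rotation only replaces the $\alpha_i$ by another admissible family. Write $x=(z,\rho\omega)$ with $\rho>0$ and $\omega\in\mathbb S^{d-2}$, and set
$$\alpha_\omega=\sum_{i\ge2}\omega_i\alpha_i,\qquad K=\frac{d-2}2-\sum_{2\le i<l\le d}\alpha_i\alpha_l\,(x_i\partial_l-x_l\partial_i).$$
The anticommutation relations give
$$\sum_{i\ge2}\alpha_i\partial_i=\alpha_\omega\Big(\partial_\rho+\frac{d-2}{2\rho}-\frac K\rho\Big).\tag{7}$$

**The case $d\ge3$.** We use the following standard facts about the spherical Dirac operator; see [DSS]. The operator $K$ is self-adjoint on $L^2(\mathbb S^{d-2};\mathbb C^N)$ and has an orthonormal basis of smooth eigenfunctions. Its eigenvalues have finite multiplicity and lie in $\pm(\frac{d-2}2+\mathbb N_0)$. It anticommutes with $\alpha_\omega$, and commutes with $\alpha_1$ and $\beta$. For $d=3$, $|K|$ is the absolute value of the total angular momentum about the axis.

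Put $\mathcal V_j=\ker(|K|-j)$, $J=\operatorname{sgn}K$, and $\mathcal C=C_c^\infty(\mathbb R^d\setminus\text{axis};\mathbb C^N)$.

**The case $d=2$.** Here $\mathbb S^0=\{\pm1\}$ and $K=0$. Put $j=0$, $\mathcal V_0=L^2(\mathbb S^0;\mathbb C^N)$, $(Jv)(\omega)=v(-\omega)$, and $\mathcal C=C_c^\infty(\mathbb R^2\setminus\{a,b\};\mathbb C^N)$.

In both cases $J$ is a Hermitian involution on the finite-dimensional space $\mathcal V_j$. It anticommutes with $\alpha_\omega$, commutes with $\alpha_1$ and $\beta$, and satisfies $K=jJ$.

Let $\mathcal H_j$ consist of those $\psi\in L^2$ for which
$$\Psi(z,\rho):=\rho^{(d-2)/2}\psi(z,\rho\,\cdot)$$
takes values in $\mathcal V_j$, and let $\mathcal C_j=\mathcal C\cap\mathcal H_j$. Then $\|\psi\|^2=\iint|\Psi|^2\,dz\,d\rho$. By (7), $D_m$ acts on $\Psi$ as
$$-i\alpha_1\partial_z-i\alpha_\omega\Big(\partial_\rho-\frac{jJ}\rho\Big)+m\beta.\tag{8}$$

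**Density.** The set $r_b^{1/2}(D_m-E)\mathcal C$ is dense in $L^2$. This is true with the Schwartz space in place of $\mathcal C$, because $D_m-E$ maps that space onto itself. It is then true for $C_c^\infty$. Finally, the removed set has codimension at least two, hence zero $H^1$-capacity. So every $C_c^\infty$ function is an $H^1$-limit of elements of $\mathcal C$ supported in a fixed ball.

The projection onto $\mathcal H_j$ preserves $\mathcal C$, and commutes there with $D_m$, $\beta$, $r_a$ and $r_b$. Consequently $\mathcal H_j$ reduces $T_{ab}(E)$, and
$$r_b^{1/2}(D_m-E)\,\mathcal C_j\ \text{ is dense in }\mathcal H_j.\tag{9}$$

From now on we fix $j$ and write $n=j+\frac12\ge\frac12$.

## 3. Reduction to an inequality at zero energy

The following proposition, proved in Sections 4–6, is the core of the paper.

**Proposition 3.** *Let $a\ne b$, $\kappa>0$, $0\le\gamma\le n$ and $\delta=4\Phi(\kappa|a-b|)$. Put*
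$$Q_{ab}(\psi)=\int r_b|D_\kappa\psi|^2-(n^2+\delta-\gamma^2)\int\frac{|\psi|^2}{r_a}.$$
*Then, for all $\psi,\chi\in\mathcal C_j$,*
$$Q_{ab}(\psi)+Q_{ba}(\chi)\ge4\gamma\kappa\,|\langle\chi,\psi\rangle|.$$

**Proof of Theorem 1(a),(b).** Assume first that $a\ne b$. On $\mathcal H_j\oplus\mathcal H_j$ define
$$\mathbf T=\begin{pmatrix}0&T\\T^*&0\end{pmatrix},\qquad T=r_a^{-1/2}D_\kappa^{-1}r_b^{-1/2}.$$
For $\mathbf f=(r_a^{1/2}D_\kappa\chi,\ r_b^{1/2}D_\kappa\psi)$ we have $\mathbf{Tf}=(r_a^{-1/2}\psi,\ r_b^{-1/2}\chi)$. Since $\beta D_\kappa+D_\kappa\beta=2\kappa$, it follows that
$$\operatorname{Re}\langle\beta\mathbf f,\mathbf{Tf}\rangle=2\kappa\operatorname{Re}\langle\chi,\psi\rangle.$$
Proposition 3 and (9) thus give, for all $\mathbf f\in\mathcal H_j\oplus\mathcal H_j$ and $0\le\gamma\le n$,
$$\|\mathbf f\|^2\ge(n^2+\delta-\gamma^2)\|\mathbf{Tf}\|^2+2\gamma\,|\operatorname{Re}\langle\beta\mathbf f,\mathbf{Tf}\rangle|.\tag{10}$$

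Write $m=\kappa\cosh\theta$ and $E=\kappa\sinh\theta$, and let $S=e^{\theta\beta/2}$. Then $SD_\kappa S=D_m+E$. Multiplying by the inverse of the scalar operator $D_\kappa^2=D_m^2-E^2$ gives $R_E=SD_\kappa^{-1}S$.

Let $\lambda^{-1}=\|T_{ab}(E)|_{\mathcal H_j}\|$. This number lies in the spectrum of the self-adjoint off-diagonal operator $S\mathbf TS$. Hence there are unit vectors $\mathbf f_i$ with $(1-\lambda S^2\mathbf T)\mathbf f_i\to0$. Because $S^{\pm2}=\cosh\theta\pm\beta\sinh\theta$, we have
$$(1+\lambda\mathbf TS^{-2})(1-\lambda S^2\mathbf T)=1-\lambda\sinh\theta\,(\beta\mathbf T+\mathbf T\beta)-\lambda^2\mathbf T^2.$$
Pass to a subsequence along which $\|\mathbf{Tf}_i\|^2\to t_1$ and $\operatorname{Re}\langle\beta\mathbf f_i,\mathbf{Tf}_i\rangle\to t_2$. Then
$$1=\lambda^2t_1+2\lambda t_2\sinh\theta,\qquad t_2^2\le t_1.\tag{11}$$
In particular $t_1>0$.

Put $w=|t_2|/t_1$ and $\Lambda=\lambda\cosh\theta=\lambda m/\kappa$. For $t\ge0$ define
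$$\phi(t)=\max_{0\le\gamma\le t}\,(t^2-\gamma^2+2\gamma w)=\begin{cases}2tw,&t\le w,\\ t^2+w^2,&t\ge w.\end{cases}$$
Note that $\lambda^2=\Lambda^2-(\lambda\sinh\theta)^2$. So (10) and (11) imply
$$\delta+\phi(n)\le\frac1{t_1}\le\phi(\Lambda),\qquad w^2\le\frac1{t_1}\le\phi(\Lambda).$$
The first chain gives $\Lambda\ge n$, and the second gives $w\le2\Lambda$. Since $\phi'(t)=2\max(t,w)$,
$$\delta\le\phi(\Lambda)-\phi(n)\le4\Lambda(\Lambda-n)\le4(\Lambda^2-n^2).$$
This is (4) for $a\neq b$.

For $a=b$, apply (4) to $r_b^{1/2}(D_m-E)\psi$ with $\psi\in\mathcal C_j$, let $a\to b$ along the axis, and use Fatou's lemma and (9).

For (a), write $(D_m-E)\psi=r_b^{-1/2}g$ with $g\in L^2$. The operator $D_m-E$ is injective on tempered distributions, so $r_a^{-1/2}\psi=T_{ab}(E)g$. As $j+\frac12\ge n_0$ in every sector, (3) follows from (4). ∎

## 4. Separation of variables

By translation and scaling, it suffices to prove Proposition 3 when $a=e_1$, $b=-e_1$, and the mass is $k:=\kappa|a-b|/2$, computed before rescaling.

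Introduce elliptic coordinates $z+i\rho=\cosh(\xi+i\eta)$, with $\xi>0$ and $0<\eta<\pi$. In Sections 4–6 we abbreviate
$$s=\sinh\xi,\qquad C=\cosh\xi,\qquad\sigma=\sin\eta,\qquad c=\cos\eta.$$
Then
$$z=Cc,\quad\rho=s\sigma,\quad r_a=C-c,\quad r_b=C+c,$$
$$r_ar_b=s^2+\sigma^2,\qquad dz\,d\rho=r_ar_b\,d\xi\,d\eta.$$

On $\mathcal V_j$ define
$$M=i\alpha_1\beta,\qquad B=\alpha_1\alpha_\omega,\qquad\Gamma=MJ.$$
The operators $M$ and $J$ are commuting Hermitian involutions. We have $B^*=-B$ and $B^2=-1$, and $B$ anticommutes with both $M$ and $J$. So $\Gamma$ is a Hermitian involution that commutes with $B$.

Let $(z+1,\rho)=r(\cos\vartheta,\sin\vartheta)$ be polar coordinates about $b$, so that $r=r_b$. Let $\Theta=e^{-\vartheta B/2}$, which is unitary. For $\psi\in\mathcal C_j$, define $u$ by
$$\Psi=r^{-1/2}\Theta u.$$
Expand $u$ in an orthonormal basis of joint eigenvectors of $M$ and $J$. A scalar component $v$ of $u$ has *type* $(\varepsilon',\varepsilon)$ if $M=\varepsilon'$ and $J=\varepsilon$ on the corresponding basis vector.

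If $d\ge3$, each $v$ has compact support in the open half-strip. If $d=2$, each $v$ is smooth with compact support in the closed half-strip. In that case $J\Psi=\Psi$ on $\rho=0$. Since $\Theta(0)=1$ and $\Theta(\pi)=-B$, we get $Ju=u$ on $\vartheta=0$ and $Ju=-u$ on $\vartheta=\pi$. In elliptic coordinates this says
$$\varepsilon=-1:\quad v=0\text{ on }\{\xi=0\}\cup\{\eta=0\};\qquad\quad\varepsilon=+1:\quad v=0\text{ on }\{\eta=\pi\}.\tag{12}$$

**Lemma 4.** *We have*
$$\int\frac{|\psi|^2}{r_a}=\sum_v\iint|v|^2\,d\xi\, d\eta,\qquad\int r_b|D_k\psi|^2=\sum_v\mathfrak h[v].$$
*Here, for $v$ of type $(\varepsilon',\varepsilon)$,*
$$\mathfrak h[v]=\iint\Big(|\partial_\xi v|^2+|\partial_\eta v|^2+\big[\mathsf r_\varepsilon+\mathsf a_\varepsilon+(1-\varepsilon')k(C-c)\big]|v|^2\Big)d\xi\,d\eta,$$
$$\mathsf r_\varepsilon=k^2s^2-kC+\frac{j^2-\varepsilon jC}{s^2},\qquad\mathsf a_\varepsilon=k^2\sigma^2+kc+\frac{j^2-\varepsilon jc}{\sigma^2}.$$

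**Proof.** The first identity follows from $|\Psi|^2=|u|^2/r_b$.

For the second, note that
$$\Theta\alpha_1\Theta^{-1}=\alpha_1\cos\vartheta+\alpha_\omega\sin\vartheta,\qquad\Theta\alpha_\omega\Theta^{-1}=-\alpha_1\sin\vartheta+\alpha_\omega\cos\vartheta,$$
and that $\Theta$ commutes with $\beta$ and $\alpha_\omega J$. Insert $\Psi=r^{-1/2}\Theta u$ in (8). The derivatives of $r^{-1/2}$ and $\Theta$ cancel, because $\alpha_\omega B=-\alpha_1$. We obtain
$$D_k\Psi=-ir^{-1/2}\Theta\alpha_1\Big(\partial_r+kM+\frac{\mathcal A}r\Big)u,\qquad\mathcal A=B\Big(\partial_\vartheta-\frac{jJ}{\sin\vartheta}\Big).$$

The operator $\mathcal A$ is independent of $r$, anticommutes with $M$, and is symmetric in $L^2(d\vartheta)$. For $d=2$ the boundary terms vanish: at each endpoint $u$, $\partial_ru$ and $Mu$ lie in one eigenspace of $J$, and $B$ maps this eigenspace to its orthogonal complement. Hence
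$$2\operatorname{Re}\iint\langle(\partial_r+kM)u,\mathcal Au\rangle\,dr\,d\vartheta=0.$$
Expanding the two remaining squares and integrating by parts gives
$$\begin{aligned}\int r_b|D_k\psi|^2&=\iint\Big(|(\partial_r+kM)u|^2+\frac{|\mathcal Au|^2}{r^2}\Big)r\,dr\,d\vartheta\\&=\iint\Big(|\nabla u|^2+\Big\langle u,\Big(k^2-\frac{kM}{r_b}+\frac{j^2-jJ\cos\vartheta}{\rho^2}\Big)u\Big\rangle\Big)dz\,d\rho.\end{aligned}$$
The Dirichlet integral is conformally invariant. Moreover,
$$\frac{r_ar_b}{\rho^2}=\frac1{s^2}+\frac1{\sigma^2},\qquad\frac{r_ar_b\cos\vartheta}{\rho^2}=\frac{(C-c)(Cc+1)}{s^2\sigma^2}=\frac C{s^2}+\frac c{\sigma^2}.$$
The lemma follows. ∎

## 5. One-dimensional estimates

By continuity in $\gamma$, we may assume that $0<\gamma\le n$.

**Lemma 5.** *There is a smooth function $q>0$ on $(0,\infty)$ with*
$$q'=\gamma(1-q^2)-\frac{2jq}s,\qquad q(\xi)\sim\frac{\gamma\xi}{2n}\quad(\xi\to0).$$
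*The functions $X_+=\gamma sq$ and $X_-=\gamma s/q-2n$ satisfy*
$$0<X_+\le X_-\le X_++C-1,\qquad X_+(X_-+2n)=\gamma^2s^2.\tag{13}$$

**Proof.** Consider the Volterra system
$$f(\xi)=1+\gamma\int_0^\xi g(t)\,dt,\qquad g(\xi)=\gamma\int_0^\xi\Big(\frac{\tanh(t/2)}{\tanh(\xi/2)}\Big)^{2j}f(t)\,dt.$$
Its kernels take values in $[0,\gamma]$, so iteration converges locally uniformly. The solution has $f\ge1$, $g>0$ for $\xi>0$, and $g\sim\gamma\xi/(2j+1)$ as $\xi\to0$. It satisfies $f'=\gamma g$ and $g'=\gamma f-2jg/s$. Take $q=g/f$.

Put $h=\gamma s(1/q-q)$, so that $X_--X_+=h-2j-1$. It remains to prove
$$2j+1\le h\le2j+C.$$
We have $h(0+)=2j+1$ and $sq'/q=h-2j$. Therefore
$$sh'=Ch-(h-2j)\sqrt{h^2+4\gamma^2s^2}.$$

Suppose that $2j\le h\le2j+1$ at some point. Then $0\le h-2j\le1$ and $2\gamma(h-2j)\le(2j+1)(h-2j)\le h$. Thus
$$(h-2j)^2(h^2+4\gamma^2s^2)\le h^2(1+s^2)=C^2h^2,$$
and $h'\ge0$ at that point. So $h$ cannot drop below $2j+1$.

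At any point where $h\ge2j+C$ we have $h'\le0$. So $h-2j-C$, which tends to $0$ at the origin, cannot become positive. ∎

We now use an elementary inequality. For real $F$,
$$\int|v'|^2\ge\int(F'-F^2)|v|^2,\tag{14}$$
provided that $F|v|^2\to0$ at both endpoints. It follows by expanding $\int|v'+Fv|^2\ge0$.

In the variable $\xi$, take $F=ks-\varepsilon j/s-\gamma q^\varepsilon$. Since $(q^\varepsilon)'=\gamma(1-q^{2\varepsilon})-2\varepsilon jq^\varepsilon/s$, we find
$$\partial_\xi F-F^2+\mathsf r_\varepsilon=-\gamma^2+2k\gamma sq^\varepsilon+2\varepsilon kj.$$

In the variable $\eta$, let $G=G(c)$ be any real polynomial and take
$$F=\frac{\varepsilon/2-nc}\sigma+(G(c)-k)\sigma.$$
Then
$$\partial_\eta F-F^2+\mathsf a_\varepsilon=n^2+\varepsilon k-2nkc+\mathcal U_\varepsilon[G],$$
where
$$\mathcal U_\varepsilon[G]=\big((2n+1)c-\varepsilon\big)G-\sigma^2\frac{dG}{dc}+\sigma^2G(2k-G).$$

The endpoint condition needs checking only for $d=2$, where $j=0$ and $n=\frac12$.

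- For $\varepsilon=+1$, the two functions $F$ vanish at $\xi=0$ and $\eta=0$ respectively. There is a simple pole at $\eta=\pi$.
- For $\varepsilon=-1$, there are simple poles at $\xi=0$ and $\eta=0$. The angular $F$ vanishes at $\eta=\pi$.

By (12), the smooth function $v$ vanishes at each pole, so (14) applies.

Adding the two estimates, we obtain for $v$ of type $(\varepsilon',\varepsilon)$ and every $G$:
$$\mathfrak h[v]\ge\iint\Big(n^2-\gamma^2+2k\big(X_\varepsilon+n(1-c)\big)+\mathcal U_\varepsilon[G]+(1-\varepsilon')k(C-c)\Big)|v|^2\,d\xi\,d\eta.\tag{15}$$

**Remark.** Take $G=2nk/(2n+1)$ in (15), drop $X_\varepsilon\geq0$, and let $\gamma\to0$. This gives
$$\|T_{ab}(0)|_{\mathcal H_j}\|^{-2}\ge n^2+\frac{2n^2}{2n+1}\,m|a-b|.$$
For $d=3$ this is the zero-energy bound of [AQ], which therefore also holds in every dimension. At $E=0$ it is stronger than (4). By Theorem 1(c), for $d\ge3$ a gain that is linear at small distances cannot hold uniformly in $E$.

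## 6. Proof of Proposition 3

Put $\tau=k/6$ and $\zeta=\min(\tau,\tau^2)$, so that $\delta=\zeta/5$. Define
$$G_+=\tau(1-c)+\zeta c,\qquad G_-=\tau(1+c),\qquad U_\pm(c)=\mathcal U_\pm[G_\pm],$$
$$W_\pm(\xi,c)=X_\pm(\xi)+n(1-c)+\frac{U_\pm(c)-\delta}{2k}.$$
Checking at $c=\pm1$ shows that $0\le G_\pm\le2\tau$ and $G_+\ge\frac\tau2(1-c)$ on $[-1,1]$.

### Step 1. A lower bound that depends only on the eigenvalue of $\Gamma$

We claim that every $v$ of type $(\varepsilon',\varepsilon)$ satisfies
$$\mathfrak h[v]-(n^2+\delta-\gamma^2)\iint|v|^2\ge2k\iint W_{\varepsilon'\varepsilon}\,|v|^2.\tag{16}$$
The index of $W$ is the product of the two signs.

*Types $(+,\pm)$.* This is (15) with $G=G_\pm$.

*Type $(-,-)$.* Use (15) with $G=G_+$. The claim follows from $X_-\ge X_+$, $C-c\geq0$, and $\mathcal U_-[G_+]=U_++2G_+\ge U_+$.

*Type $(-,+)$.* Use (15) with $G=G_-+2\tau/n$. Split $C-c=(C-1)+(1-c)$. Since $X_++C-1\ge X_-$, it suffices to show that $\mathcal U_+[G]+2k(1-c)\ge U_-$.

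We have $0\le G_-\le G\le6\tau=k$, so $G(2k-G)\ge G_-(2k-G_-)$. Therefore
$$\mathcal U_+[G]+2k(1-c)-U_-\ge\frac{2\tau}n\big((2n+1)c-1\big)-2\tau(1+c)+12\tau(1-c).$$
The right side is affine in $c$. It equals $0$ at $c=1$, and $24\tau-4\tau(n+1)/n>0$ at $c=-1$. This proves (16).

### Step 2. The product of the weights

We claim that
$$W_\pm\ge0,\qquad W_+(\xi,c)\,W_-(\xi,-c)\ge\gamma^2r_ar_b.\tag{17}$$

Set
$$p=(2n+2)\tau\,c(1-c),\qquad P=(1-c)^2(1+c).$$
Direct substitution gives
$$U_+(c)=p+\zeta\big((2n+2)c^2-c-1\big)+\sigma^2G_+(2k-G_+),$$
$$U_-(-c)=-p+\sigma^2\tau(1-c)\big(2k-\tau(1-c)\big).$$
Since $2k-G_+\ge10\tau$ and $\tau^2\ge\zeta$, the last term of $U_+$ is at least $5\zeta P$. Also $2n+2\ge3$, and
$$3c^2-c-1+5P=5(1+c)\Big(c-\frac45\Big)^2+\Big(c-\frac35\Big)^2+\frac{11}{25}\ge\frac25.$$
Consequently
$$U_+(c)\ge p+2\delta,\qquad U_-(-c)\ge-p+\zeta P.\tag{18}$$

Write $W_+(\xi,c)=X_++A_+$ and $W_-(\xi,-c)=X_-+A_-$, where
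$$A_+=n(1-c)+\frac{U_+(c)-\delta}{2k},\qquad A_-=n(1+c)+\frac{U_-(-c)-\delta}{2k}.$$
By (18), $A_++A_-\ge2n$.

Next we show that $A_\pm\ge A_0:=n(1-|c|)$. By (18),
$$2k(A_+-A_0)\ge12n\tau(|c|-c)+p.$$
For $c\ge0$ the right side is nonnegative because $p\ge0$. For $c<0$ it is nonnegative because $2n+2\le6n$ gives $|p|\le12n\tau|c|$.

Similarly,
$$2k(A_--A_0)\ge12n\tau(|c|+c)-p+\zeta P-\delta\ge3\tau|c|+\zeta P-\delta.$$
Here we used $p\le6n\tau c$ for $c\ge0$, and $-p\ge3\tau|c|$ for $c\le0$. Since $P\ge1-2|c|$ and $\tau\ge\zeta$, the last expression is at least $\zeta-\delta>0$.

From $(A_+-A_0)(A_--A_0)\ge0$ we now get
$$A_+A_-\ge A_0(2n-A_0)=n^2\sigma^2.$$
Finally, by (13),
$$\begin{aligned}(X_++A_+)(X_-+A_-)&\ge X_+(X_-+A_++A_-)+A_+A_-\\&\ge\gamma^2s^2+n^2\sigma^2\ \ge\ \gamma^2r_ar_b.\end{aligned}$$
This proves (17).

### Step 3. The Schur test

Let $\Psi_\pm=\frac12(1\pm\Gamma)\Psi$. Since $\Gamma$ commutes with $\Theta$, Lemma 4 and (16) give
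$$Q_{ab}(\psi)\ge2k\sum_\pm\iint\frac{W_\pm(\xi,c)}{r_a}\,|\Psi_\pm|^2\,dz\,d\rho.$$

The reflection $z\mapsto-z$ exchanges $a$ and $b$ and sends $c$ to $-c$. It replaces $\alpha_1$ by $-\alpha_1$ and leaves $J$ unchanged, so it replaces $\Gamma$ by $-\Gamma$. With $\Xi=\rho^{(d-2)/2}\chi$ and $\Xi_\pm=\frac12(1\pm\Gamma)\Xi$, the same estimate therefore reads
$$Q_{ba}(\chi)\ge2k\sum_\pm\iint\frac{W_\mp(\xi,-c)}{r_b}\,|\Xi_\pm|^2\,dz\,d\rho.$$

By (17), used at $c$ and at $-c$, the weights of $|\Psi_\pm|^2$ and $|\Xi_\pm|^2$ in these integrals have product at least $\gamma^2$. The arithmetic–geometric mean inequality yields
$$Q_{ab}(\psi)+Q_{ba}(\chi)\ge4k\gamma\sum_\pm\iint|\Psi_\pm||\Xi_\pm|\,dz\,d\rho\ge4k\gamma\,|\langle\chi,\psi\rangle|.\qquad∎$$

## 7. Sharpness: proof of Theorem 1(c)

Take $a=b=0$ and write $j=l+\frac{d-2}2$. Choose $v_0\ne0$ with $\beta v_0=v_0$. If $l=0$, put $Y=v_0$. If $l\ge1$, require also that $(\alpha_2+i\alpha_3)v_0=0$, and put $Y=(x_2+ix_3)^lv_0$. Such a $v_0$ exists because the nonzero space $\ker(\alpha_2+i\alpha_3)$ is invariant under the anticommuting involutions $\beta$ and $\alpha_1$.

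With $\hat x=x/|x|$ we have
$$\alpha\cdot\nabla Y=0,\qquad KY=jY,\qquad\alpha\cdot\nabla(\alpha\cdot\hat x\,Y)=\frac{2n}{|x|}Y.$$
For $0<E<m$, consider the Dirac–Coulomb eigenfunction
$$\psi=|x|^{nE/m-n}e^{-\kappa|x|}\Big(1+\frac{i\kappa}{m+E}\,\alpha\cdot\hat x\Big)Y\ \in\mathcal H_j.$$
The identities above give
$$(D_m-E)\psi=\frac{n\kappa}{m|x|}\,\psi.\tag{19}$$
Near the origin, $|\psi|=O(|x|^{nE/m-(d-1)/2})$. So (19) holds in the sense of distributions, and $|x|^{-1/2}\psi\in L^2$.

It follows that $\psi\in H^{1/2}$, and that $|x|^{-1/2}\psi$ is an eigenvector of $T_{00}(E)$ with eigenvalue $m/(n\kappa)$. This gives equality in (4) for $E>0$. The case $E<0$ follows on replacing $(\alpha,\beta)$ by $(-\alpha,-\beta)$. The case $E=0$ follows from the norm continuity in $E$ of $R_E:H^{-1/2}\to H^{1/2}$.

Now suppose that (3) holds with $\widetilde\Phi$. Insert the above $\psi$ with $l=0$, $b=0$, $\kappa=1$ and arbitrary $a$. By (19),
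$$\big(n_0^2+\widetilde\Phi(|a|)\big)\int\frac{|\psi|^2}{|x-a|}\le n_0^2\int\frac{|\psi|^2}{|x|}.$$
Let $m\to\infty$ with $\kappa=1$, so that $E/m\to1$ and $|\psi|^2\to|v_0|^2e^{-2|x|}$. Fatou's lemma on the left and dominated convergence on the right give
$$\widetilde\Phi(|a|)\le n_0^2\,\frac{I(0)-I(a)}{I(a)},\qquad I=e^{-2|\cdot|}*|\cdot|^{-1}.$$
Clearly $I(a)\ge\text{const}/(1+|a|)$. For $d\ge3$ the second derivatives of $I$ are bounded, because $\nabla e^{-2|x|}\in L^1\cap L^\infty$ and $\nabla|x|^{-1}\in L^1+L^\infty$. As $I$ is even, $I(0)-I(a)=O(|a|^2)$. Hence $\widetilde\Phi(L)\le\text{const}\cdot\min(L,L^2)$, with a constant depending only on $d$. ∎

## 8. Proof of Theorem 2

**(a)** For any bounded operator $A:L^2\to H^{1/2}$, Tonelli's theorem gives
$$\|\sqrt{V_\mu}\,A\|^2\le\int\|r_a^{-1/2}A\|^2\,d\mu(a).$$
Apply this with $A=R_E\sqrt{V_{\mu'}}$, take adjoints, and apply it again with $\mu'$. The result is
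$$\|\sqrt{V_\mu}\,R_E\sqrt{V_{\mu'}}\|^2\le\iint\|T_{ab}(E)\|^2\,d\mu(a)\,d\mu'(b),$$
and (5) follows from (4).

The right side of (5) is strictly less than $m^2/(n_0\kappa)^2$ unless $\mu\otimes\mu'$ is carried by the diagonal. That happens only when $\mu=\mu'$ is a point mass, and then the constant is optimal by Theorem 1(c).

**(b)** Write $\mathbf V=\sqrt{V_\mu}\,Z\sqrt{V_\mu}$ with $\|Z\|\le\nu$, and put $\mathcal B_E=\sqrt{V_\mu}\,R_E\sqrt{V_\mu}$. Whenever $1+\mathcal B_EZ$ is invertible, the bounded symmetric map $D_m-E+\mathbf V:H^{1/2}\to H^{-1/2}$ has the bounded inverse
$$R_E-R_E\sqrt{V_\mu}\,Z(1+\mathcal B_EZ)^{-1}\sqrt{V_\mu}\,R_E.$$
Restricted to $L^2$, this inverse is bounded, symmetric and injective, and its range is the stated domain of $H$. So in this case $H$ is self-adjoint and $E\notin\operatorname{spec}H$.

By (5),
$$\nu^2\|\mathcal B_E\|^2\le\frac{\kappa_0^2}{\kappa^2}\Big(1-\iint\frac{\Phi(\kappa|a-b|)}{n_0^2+\Phi(\kappa|a-b|)}\,d\mu(a)\,d\mu(b)\Big).\tag{20}$$
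At $E=0$ the right side is less than $1$ under our hypotheses. Hence $H$ is self-adjoint.

Now let $E\in\operatorname{spec}H$ with $|E|<m$; for $|E|\ge m$, (6) is trivial. The right side of (20) must be at least $1$, so $t:=\kappa^2/\kappa_0^2\le1$. It follows that $\Phi(\kappa|a-b|)\ge t\,\Phi(\kappa_0|a-b|)$, so the double integral in (20) is at least $t\Delta$. Thus $t\le1-t\Delta$, which is (6).

Finally, let $\mathbf V=-\nu V_\mu$ and $-m<E\le0$. Then $R_E\le R_0$, so $\nu\mathcal B_E\le\nu\|\mathcal B_0\|<1$. Hence $1-\nu\mathcal B_E$ is invertible and $E\notin\operatorname{spec}H$. ∎
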